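# Length-Independent Resonances from Local Tunneling at the Quantum Hall Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when independent tunneling sites along a quantum Hall incompressible strip give resonance spectra that change with the disorder but have the same statistics at every strip length $L$. Such spectra, observed for gates from 1 to 170 μm long, were taken to require a collective structure at the edge. We show that they do not, and derive the necessary and sufficient condition for a local origin. If distant gate biases probe different sites, the only solution is a power-law distribution of site strengths. In every solution the conductance obeys the sharp bound $d\langle\ln G\rangle/d\ln L\ge(1+3\sigma^2/\pi^2)^{1/2}$, where $\sigma^2$ is the variance of the logarithmic conductance ratio at any two biases. For Coulomb-blockaded islands we obtain the resonance spacing in closed form and bound the effect of departures from the power law.

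---

The boundary of a quantum Hall system supports chiral conducting channels [1]. Where the confinement is smooth, screening widens them into compressible bands, with a narrow incompressible strip (IS) between neighbors [2]. At low temperature electrons cross an IS by tunneling, so the transverse conductance depends exponentially on the local structure of the edge.

Zhitenev, Brodsky, Ashoori, and Melloch [3] extracted this conductance from the charging of a gated puddle and found resonances about 40 mV apart in gate bias. Their spacing and width were similar for gate lengths from 1 to 170 μm, while their positions and heights changed on thermal cycling. The authors concluded that both properties can hold only if long stretches of the edge act as a unit.

Later work has pointed both ways. Hastings and Levitov [4] proposed Bragg scattering from an edge Wigner crystal. Chklovskii [5] attributed each series of peaks to one Coulomb-blockaded island, without determining when one island would dominate short and long gates alike. Scanning probes have since revealed local tunneling centers [6], and Steele *et al.* [7] showed that islands dominate transport across a tip-induced IS. These images leave open why a hundred times more sites should not give more peaks, or average the peaks away.

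Raikh and Ruzin [8] showed that rare punctures can prevent a barrier from self-averaging. Its conductance at fixed bias then approximately follows a stable law, as tested in hopping transport [9]. Related limit theorems link heavy tails to persistent fluctuations of weighted averages [10], but they assume that the weights are independent of the quantities averaged.

In this letter, we solve the inverse problem for the whole spectrum, with no assumption about line shapes or their correlation with site strength. The main results are the criterion (I), the uniqueness statement (II), and the growth bound (III) below, which to our knowledge are new. We then construct an edge with finitely many independent islands that closely reproduces both observed properties over the experimental range of lengths.

Let $G_L(V)$ be the linear conductance across a length $L$ of the IS at gate bias $V$. Brackets denote disorder averages, and we assume $\langle|\ln G_L(V)|\rangle<\infty$. We call an edge *local* if the conductances of disjoint pieces add, are independent, and have statistics that depend only on their lengths. Additivity holds when both banks of the IS are equipotentials.

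Choose biases $V_1,\dots,V_k$, always including a reference bias $V_1$, and collect the conductances in a vector $\mathbf G_L$. For a local edge and $s_j\ge0$, the Lévy–Khintchine theorem [11] gives the unique representation

$$
\langle e^{-\mathbf s\cdot\mathbf G_L}\rangle=e^{-L\Phi(\mathbf s)},\qquad 
\Phi(\mathbf s)=\mathbf b\cdot\mathbf s+\int(1-e^{-\mathbf s\cdot\mathbf g})\,\Pi(d\mathbf g). \tag{1}
$$

Here $\mathbf b\ge0$ is a uniform background, and $\Pi$ is the density per unit length of Poisson-distributed sites with conductances $\mathbf g\ge0$. A site may be an impurity, an island, or any cluster much shorter than the gate. We write $\varphi(x)=\Phi(x,0,\dots,0)$. This function is increasing and concave, is smooth for $x>0$, and vanishes at zero.

The *spectrum* is the trace with its overall scale removed, $\boldsymbol\theta_L=\mathbf G_L/\sum_jG_L(V_j)$. It contains the positions, widths, and relative heights of all peaks. We call the spectra *length independent* if, for every set of biases, the distribution of $\boldsymbol\theta_L$ is the same throughout some interval of $L$. We call them *disorder sensitive* if $\boldsymbol\theta_L$ is not deterministic for some set of biases. These are exact versions of the two observed properties.

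First, consider the *power-law edge*

$$
G_L(V)=\sum_i w_i\,h_i(V),\qquad K(w)=K_0w^{-\alpha},\qquad 0<\alpha<1. \tag{2}
$$

Here $K(w)$ is the number of sites per unit length with strength above $w$. The line shapes $h_i\ge0$ are drawn independently of each other and of the strengths, with $0<\langle h(V)^\alpha\rangle<\infty$. Integration over $w$ in Eq. (1) gives

$$
\Phi(\mathbf s)=K_0\,\Gamma(1-\alpha)\,\langle(\mathbf s\cdot\mathbf h)^\alpha\rangle . \tag{3}
$$

This is the standard series construction of a stable process [12]. Multiplying $L$ by $z$ has the same statistical effect as multiplying the entire trace by $z^{1/\alpha}$, so the spectra are length independent. They are disorder sensitive unless all line shapes are proportional. A longer gate contains stronger sites, but its background rises by the same factor. Even homogeneity is unnecessary: if $K_0$ varies along the edge, only its integral enters, and that affects only the scale.

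We now find all local edges with length-independent spectra.

**(I)** *The spectra of a local edge are length independent if and only if, for every set of biases,*

$$
\Phi(\mathbf s)=\varphi\big(N(\mathbf s)\big),\qquad N(z\mathbf s)=zN(\mathbf s)\quad(z>0). \tag{4}
$$

*Their distribution is then the same for all $L>0$ and is determined by $N$.*

To prove this, fix $\mathbf s\ne0$. Since the conductances are positive, $\Phi(r\mathbf s)$ increases continuously and strictly from 0 to $\infty$ with $r$. Let $r_{\mathbf s}(u)$ be its inverse, and let $E$ be an independent exponential variable of unit mean. Both $E/(\mathbf s\cdot\mathbf G_L)$ and $r_{\mathbf s}(E/L)$ exceed $r$ with probability $e^{-L\Phi(r\mathbf s)}$. They therefore have the same distribution, and

$$
\langle\ln\mathbf s\cdot\mathbf G_L\rangle=\langle\ln E\rangle-\langle\ln r_{\mathbf s}(E/L)\rangle . \tag{5}
$$

Subtracting the same equation for $\mathbf s=(1,0,\dots,0)$, we obtain

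$$
D_L(\mathbf s)\equiv\Big\langle\ln\frac{\mathbf s\cdot\mathbf G_L}{G_L(V_1)}\Big\rangle
=L\int_0^\infty du\,e^{-Lu}\ln\frac{\varphi^{-1}(u)}{r_{\mathbf s}(u)} . \tag{6}
$$

The integral converges absolutely for every $L>0$, and the left side depends only on the distribution of the spectrum.

If the spectra are length independent, $D_L(\mathbf s)$ has a constant value $\ln N(\mathbf s)$ on an interval of $L$, and its definition gives $N(z\mathbf s)=zN(\mathbf s)$. The Laplace transform of the continuous function $\ln[\varphi^{-1}/(Nr_{\mathbf s})]$ vanishes on that interval. By analyticity and uniqueness of the transform, $\varphi^{-1}(u)=N(\mathbf s)r_{\mathbf s}(u)$ for all $u$. Setting $u=\Phi(\mathbf s)$, where $r_{\mathbf s}=1$, gives Eq. (4).

Conversely, Eq. (4) implies $r_{\mathbf s}=\varphi^{-1}/N$, so $D_L=\ln N$ for all $L$. With $\mathbf 1=(1,\dots,1)$, we have $D_L(\mathbf 1+\mathbf y)-D_L(\mathbf 1)=\langle\ln(1+\mathbf y\cdot\boldsymbol\theta_L)\rangle$. The Taylor coefficients in $\mathbf y$ give every moment of the bounded vector $\boldsymbol\theta_L$ and hence fix its distribution. This proves (I).

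Equation (4) says that $\mathbf s\cdot\mathbf G_L$ is distributed as $N(\mathbf s)G_L(V_1)$. If $\langle G_L(V_1)^\beta\rangle$ is finite for some $0<\beta<1$, then $\langle(\mathbf s\cdot\mathbf G_L)^\beta\rangle\propto N^\beta$. By Eq. (3), a power-law edge with exponent $\beta$, whose line shapes are copies of $G_L$, has the same $N$. Thus power-law edges reproduce the spectra of every solution that has a finite positive moment.

One physical condition makes the edge itself a power-law edge. The IS moves as the bias changes, so distant biases can be expected to involve different sites.

**(II)** *Let a local edge have length-independent, disorder-sensitive spectra. If $G_L(V_1)$ and $G_L(V_2)$ are independent for some $V_2$, then on every set of biases the edge has the form (2), with a single exponent $\alpha$.*

Indeed, put $c=N(0,1)$ for this pair. Independence gives $\Phi(x,y/c)=\varphi(x)+\varphi(y)$. By (I), the function $\varphi^{-1}[\varphi(x)+\varphi(y)]$ is homogeneous of degree one. The ratio of its partial derivatives, $\varphi'(x)/\varphi'(y)$, is then unchanged when $x$ and $y$ are scaled together. As in the classical characterization of power means, this forces $\varphi'$ to be a power. Concavity and $\varphi(0)=0$ leave $\varphi\propto x^\alpha$ with $0<\alpha\le1$.

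Equation (4) now gives $\Phi(z\mathbf s)=z^\alpha\Phi(\mathbf s)$ for every set of biases. If $\alpha=1$, the limit $z\to\infty$ in Eq. (1) yields $\Phi=\mathbf b\cdot\mathbf s$, which has no disorder. If $\alpha<1$, uniqueness in Eq. (1) yields $\mathbf b=0$ and $\Pi(zS)=z^{-\alpha}\Pi(S)$ for every set $S$. Define $w=\max_jg_j$ and $\mathbf h=\mathbf g/w$. For any set $B$ of line shapes,

$$
\Pi\{w>x,\ \mathbf h\in B\}=x^{-\alpha}\,\Pi\{w>1,\ \mathbf h\in B\}.
$$

This is Eq. (2), and (II) follows. The independence of strength and line shape is a conclusion of the argument. Since homogeneity survives pointwise limits, it also suffices that $G_L(V_1)$ and $G_L(V_2)/c$ become independent as $V_2$ recedes.

Every solution, with or without this extra condition, has a measurable signature.

**(III)** *For a local edge with length-independent spectra, at every length and for any two biases,*

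$$
\gamma\equiv\frac{d\langle\ln G_L\rangle}{d\ln L}\ \ge\ \sqrt{1+\frac{3\sigma^2}{\pi^2}},\qquad
\sigma^2=\operatorname{Var}\ln\frac{G_L(V_1)}{G_L(V_2)} . \tag{7}
$$

*Equality holds when the two conductances are independent.*

Length independence makes $\gamma$ the same at all biases, so we evaluate it at $V_1$. Let $Z=\ln[G_L(V_1)/G_L(V_2)]$, $t=\ln(s_1/s_2)$, and

$$
F(t)=\big\langle(1+e^{-t-Z})^{-1}\big\rangle .
$$

Differentiating $\ln N=D_L$ gives $s_1\partial_1N=NF$ and $s_2\partial_2N=N(1-F)$. Hence, with $x=N(\mathbf s)$,

$$
s_1s_2\,\partial_1\partial_2\Phi=x^2\varphi''(x)\,F(1-F)+x\varphi'(x)\,[F(1-F)-F'] .
$$

By Eq. (1), $\partial_1\partial_2\Phi=-\int g_1g_2e^{-\mathbf s\cdot\mathbf g}\,\Pi(d\mathbf g)\le0$. Therefore

$$
1+\frac{x\varphi''(x)}{\varphi'(x)}\ \le\ \frac{F'(t)}{F(t)[1-F(t)]}. \tag{8}
$$

Rescaling $\mathbf s$ changes $x$ but not $t$, so Eq. (8) holds for all $x$ and $t$ separately. Let $a$ be the infimum of its right side.

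The left side of Eq. (8) controls the growth. We integrate $(x\varphi')'\le a\varphi'$ from zero, where $0\le x\varphi'\le\varphi\to0$ by concavity. The result is $x\varphi'\le a\varphi$. Thus $a>0$ and $d\ln\varphi^{-1}(u)/d\ln u\ge1/a$, and Eq. (5) gives $\gamma\ge1/a$.

The right side controls the fluctuations. Let $X$ be an independent logistic variable, with distribution function $(1+e^{-t})^{-1}$ and variance $\pi^2/3$. Then $F$ is the distribution function of $X-Z$. The function $\psi=\ln[F/(1-F)]$ has slope at least $a$, and $X-Z$ is distributed as $\psi^{-1}(X)$. A variance is half the mean square difference of two independent copies, and $\psi^{-1}$ stretches differences by at most $1/a$. Consequently

$$
\frac{\pi^2}{3}+\sigma^2\le\frac{\pi^2}{3a^2}\le\frac{\pi^2\gamma^2}{3},
$$

which is Eq. (7).

For independent conductances, the proof of (II) gives $N^\alpha=s_1^\alpha+(cs_2)^\alpha$. Then $\psi$ is linear with slope $\alpha$, and $\gamma=1/\alpha$, so both inequalities become equalities. This completes the proof. The equality case recovers the known variance $(\pi^2/6)(\alpha^{-2}-1)$ of the logarithm of a stable conductance [8,9].

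The proof also shows what is correct in the argument of Ref. [3]. If the mean conductance is finite, then $x\varphi'/\varphi\to1$ as $x\to0$, so $a\ge1$ and $\sigma=0$. Exact length independence and disorder sensitivity can coexist only with a divergent mean. Real sites have bounded conductance, so for them the coexistence must be approximate and confined to a range of lengths. We show below that this range can cover the experiment.

A companion to Eq. (7) holds for *every* local edge, including those with bounded site conductances. Let $G$ and $G'$ belong to two independent samples of length $L$. Since $G_{2L}$ is distributed as $G+G'=2\sqrt{GG'}\cosh[\tfrac12\ln(G/G')]$,

$$
\epsilon(V)\equiv\langle\ln G_{2L}\rangle-\langle\ln G_L\rangle-\ln2
=\Big\langle\ln\cosh\Big(\tfrac12\ln\frac{G}{G'}\Big)\Big\rangle . \tag{9}
$$

The function $\ln\cosh$ is even and convex. With $Z'$ the value of $Z$ in the second sample, it follows that

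$$
\tfrac12[\epsilon(V_1)+\epsilon(V_2)]\ge\big\langle\ln\cosh[(Z-Z')/4]\big\rangle . \tag{10}
$$

Hence no local edge with disorder-sensitive spectra can have a typical conductance $e^{\langle\ln G_L\rangle}$ proportional to $L$ at all biases. A rigid collective edge, $G_L(V)=LH(V)$, has $\epsilon=0$ however much the pattern $H$ varies between samples.

Let us now take the sites to be Coulomb-blockaded islands [5,7]. We model each $h_i$ as a comb of lines with period $P_i$ and uniformly random phase, with $0<h_i\le1$ and $h_i=1$ at the line centers. Let $n_m$ be the mean number of line centers per unit bias at which the island conducts more than $m$ times as much as all other islands together.

In a Poisson ensemble, specifying one island leaves the statistics of the others unchanged [13]. Thus $n_m=\langle1/P\rangle L\langle K(mG_L)\rangle$. For the power law, $\langle e^{-sG_L}\rangle=e^{-As^\alpha}$ with $A=LK_0\Gamma(1-\alpha)\langle h^\alpha\rangle$, so

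$$
\langle G_L^{-p}\rangle=\frac1{\Gamma(p)}\int_0^\infty ds\,s^{p-1}e^{-As^\alpha}
=\frac{\Gamma(1+p/\alpha)}{\Gamma(1+p)}A^{-p/\alpha}. \tag{11}
$$

Setting $p=\alpha$, we find

$$
n_m=\frac{q_\alpha}{W_\alpha},\qquad q_\alpha=\frac{\sin\pi\alpha}{\pi\alpha}\,m^{-\alpha},\qquad W_\alpha=\frac{\langle h^\alpha\rangle}{\langle1/P\rangle}. \tag{12}
$$

Both the gate length and the island density have canceled.

For $m\ge1$, the same calculation identifies $q_\alpha$ as the probability that one island conducts more than $m$ times the rest at a given bias, a known property of stable sums [14]. Dominance by a single location [5] becomes certain only as $\alpha\to0$, where the growth exponent $\gamma=1/\alpha$ diverges.

For an island with many levels within $k_BT$, a line is well approximated by $\cosh^{-2}[(V-V_i)/v]$, with $v\propto T$ and a temperature-independent height [15]. For well-separated lines, $W_\alpha=v\sqrt\pi\,\Gamma(\alpha)/\Gamma(\alpha+\frac12)$. The mean spacing $1/n_1$ is then 3.0, 2.8, and 3.1 times the full width of a line at half maximum, for $\alpha=0.3$, 0.5, and 0.6 respectively.

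A precise power law is not needed to keep $n_m$ within fixed limits. Suppose only that $-d\ln K/d\ln w$ lies between $\alpha_1$ and $\alpha_2$ for all $w$, with $0<\alpha_1\le\alpha_2<1$. Then, for $m\ge1$ and every $L$,

$$
\frac{q_{\alpha_2}}{W_{\alpha_1}}\le n_m\le\frac{q_{\alpha_1}}{W_{\alpha_2}} . \tag{13}
$$

To see this, let $\Lambda(g)=\langle K(g/h)\rangle$ be the density of islands conducting more than $g$ at a given bias. It obeys the same slope bounds as $K$, and $\langle h^{\alpha_2}\rangle K\le\Lambda\le\langle h^{\alpha_1}\rangle K$. Hence $q/W_{\alpha_1}\le n_m\le q/W_{\alpha_2}$, where $q=L\langle\Lambda(mG_L)\rangle$ is the probability that the best island conducts more than $m$ times the rest.

The ordered island conductances can be written $g_{(j)}=\Lambda^{-1}(\tau_j/L)$, where $\tau_1<\tau_2<\cdots$ are Poisson points of unit density on the positive axis. The slope bounds give

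$$
(\tau_1/\tau_j)^{1/\alpha_1}\le g_{(j)}/g_{(1)}\le(\tau_1/\tau_j)^{1/\alpha_2}.
$$

The outer expressions are the ratios for pure power laws. Summing over $j\ge2$ gives $q_{\alpha_2}\le q\le q_{\alpha_1}$, which proves Eq. (13). For the thermal lines above, an exponent wandering between 0.4 and 0.6 changes $n_1$ by at most a factor of two over all lengths.

Cutoffs can be controlled as well. Take $\alpha=1/2$ and $K(w)=\lambda(w_0/w)^{1/2}$, and delete all islands with $w<w_0$ or $w>w_1$. What remains is a local edge with bounded strengths and a mean density of fewer than $\lambda$ islands per unit length.

The probability that any strong island is deleted is at most $\lambda L(w_0/w_1)^{1/2}$. The deleted weak islands have total conductance $G_{\rm weak}$ with mean $\lambda Lw_0\langle h\rangle$. By the Poisson property, one of conductance $g$ carries a mean fraction $\langle g/(g+G_L)\rangle\le g\langle1/G_L\rangle$ of the total. Equation (11) with $p=1$ then gives, at every bias,

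$$
\Big\langle\frac{G_{\rm weak}}{G_L}\Big\rangle\le\frac{2\langle h\rangle}{\pi\lambda L\langle h^{1/2}\rangle^2}. \tag{14}
$$

As an illustration, choose $\lambda=10\ \mu{\rm m}^{-1}$, which is one island per IS width, and $w_1/w_0=10^9\approx e^{21}$. For comparison, the exponent for direct tunneling is of the order of the squared IS width in magnetic lengths, about 30 for 0.1 μm at 2.1 T. Let $P=10v$, with $h$ given by the nearest line, so that $\langle h\rangle\approx0.20$ and $\langle h^{1/2}\rangle\approx0.31$.

For any $L\le170$ μm, the upper cutoff then has no effect with probability above 0.94. The lower cutoff changes the trace on average by less than 14% at 1 μm, 5% at 3 μm, and 0.5% at 32 μm. To this accuracy, finitely many independent islands reproduce an exactly length-independent, disorder-sensitive ensemble over the whole experimental range.

Two further observations of Ref. [3] follow qualitatively if we represent the narrowing of the IS with bias by a common factor $e^{\kappa V}$ in all strengths, with $\kappa>0$. The first concerns the normalized capacitance $[1+(\omega\,\delta C/G_L)^2]^{-1}$, where $\delta C\propto L$ is the puddle capacitance. The ratio $G_L/L$ is distributed as $L^{1/\alpha-1}e^{\kappa V}$ times a stationary random function of $V$. At fixed frequency, traces for lengths $L<L'$ therefore have identical statistics after the rigid shift

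$$
\Delta V=\frac{1-\alpha}{\alpha\kappa}\ln\frac{L'}{L}. \tag{15}
$$

The shorter gate shows the same kind of resonances at higher bias, beyond a wider capacitance minimum, as observed.

The second concerns temperature. For $\kappa v<2$, the line $e^{\kappa V}\cosh^{-2}[(V-V_i)/v]$ peaks at $V_i+v\,\mathrm{artanh}(\kappa v/2)$ and decays more slowly on the high-bias side. Warming broadens it asymmetrically, moves it to higher bias, and raises both its maximum and its tails. Each trend has the reported sign.

The island model does not explain everything. Its line height rises only by a factor of about $1+\kappa^2v^2/4$ for small $\kappa v$. The faster rise quoted in Ref. [4] would require temperature-dependent tunneling amplitudes, as suggested in Ref. [5]. We have not derived $\alpha$ from the donor disorder, nor treated the two-stage charging seen between resonances. Statements (I)–(III) do not depend on the island model.

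Finally, we estimate the size of the required growth. The fits in Ref. [3] give a peak-to-valley conductance ratio of 7 or 20, depending on the circuit model. If $\ln G$ oscillated sinusoidally with that contrast and a random phase, biases half a period apart would have $\sigma^2=\frac12(\ln7)^2$ or $\frac12(\ln20)^2$. Equation (7) would then require $\gamma\ge1.25$ or $\gamma\ge1.53$. Between 3 and 170 μm, the typical conductance per unit length would rise by at least a factor of 2.7 or 8.

Reference [3] does report less conductance per unit length for shorter gates, but gives no exponent, and end effects could contribute. Reference [4] instead describes the peak conductance as scaling with gate size. These descriptions do not settle which mechanism operated in the samples.

In conclusion, length-independent resonances that change on thermal cycling do not imply a collective edge. Independent sites give length-independent spectra exactly under condition (4), and their typical conductance must then grow at least as fast as Eq. (7) prescribes. Conductance measurements at fixed bias on ensembles of gates of lengths $L$ and $2L$, long enough to neglect end effects, can test Eq. (9) without a fitted parameter. A violation would exclude all local mechanisms at once.

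---

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982).

[2] D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B **46**, 4026 (1992).

[3] N. B. Zhitenev, M. Brodsky, R. C. Ashoori, and M. R. Melloch, Phys. Rev. Lett. **77**, 1833 (1996); cond-mat/9601157.

[4] M. B. Hastings and L. S. Levitov, cond-mat/9607133.

[5] D. B. Chklovskii, cond-mat/9609023.

[6] M. T. Woodside *et al.*, cond-mat/0002391; Y. H. Wang *et al.*, arXiv:1912.10578.

[7] G. A. Steele, R. C. Ashoori, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **95**, 136804 (2005); cond-mat/0506347.

[8] M. E. Raikh and I. M. Ruzin, Sov. Phys. JETP **65**, 1273 (1987).

[9] R. J. F. Hughes *et al.*, cond-mat/9603058.

[10] L. Breiman, Theory Probab. Appl. **10**, 323 (1965); D. M. Mason and J. Zinn, Electron. Commun. Probab. **10**, 70 (2005); P. Kevei and D. M. Mason, Stoch. Proc. Appl. **123**, 490 (2013); V. Pavlenkov, arXiv:2610.29551.

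[11] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999); O. E. Barndorff-Nielsen, J. Pedersen, and K. Sato, Adv. Appl. Probab. **33**, 160 (2001).

[12] G. Samorodnitsky and M. S. Taqqu, *Stable Non-Gaussian Random Processes* (Chapman and Hall, 1994).

[13] This is the Mecke equation; see G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[14] J. Pitman and M. Yor, Ann. Probab. **25**, 855 (1997). For its use in signal-to-interference statistics, see H. P. Keeler and B. Błaszczyszyn, arXiv:1406.1957.

[15] C. W. J. Beenakker, Phys. Rev. B **44**, 1646 (1991).
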